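\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{geometry}
\usepackage[unicode]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{case}{Case}

\title[Orientations of Infinite Mixed Graphs]{A Sharp Nash-Williams Orientation Theorem for Infinite Mixed Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Nash-Williams, infinite graph, mixed graph, orientation, arc-connectivity, submodular flow}

\begin{document}

\maketitle

\begin{abstract}
Nash-Williams' theorem that $2k$-edge-connected graphs have $k$-arc-connected orientations was recently extended to all infinite graphs. For finite graphs more is true: any number of edges may be directed in advance, and it is enough that every cut has weight at least $2k$, where an entering arc has weight $2$ and an undirected edge has weight $1$. We show that this fails for infinite mixed graphs, even for $1$-ended locally-finite ones, and we determine the correct bound for every $k\geq 3$: weight $3k-1$ is sufficient and weight $3k-2$ is not. We also prove, for every $k$, that all $(2k+1)$-arc-connected mixed graphs have a $k$-arc-connected orientation. The positive results hold with no assumption on degrees, ends or cardinality.
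\end{abstract}

\section{Introduction}

A digraph is \emph{$k$-arc-connected} if each of its vertices can be joined to each other vertex by $k$ arc-disjoint directed paths. By a theorem of Nash-Williams \cite{NW} from 1960, a finite graph can be oriented in this way exactly when it is $2k$-edge-connected. The infinite case took much longer. The first bound, $8k$, is due to Thomassen \cite{Th}, and Assem lowered it for an important class of graphs.

\begin{theorem}[Assem \cite{As}]\label{assem}
Every $4k$-edge-connected locally-finite $1$-ended graph has a $k$-arc-connected orientation.
\end{theorem}

The optimal bound $2k$ was then reached for locally-finite graphs with countably many ends by Assem, Koloschin, and Pitz \cite{AKP}, and for graphs with countably many edge-ends by Aurichi, Magalh\~aes J\'unior, and Pinto \cite{AMP}. Assem and Richter \cite{AR} obtained $2k+1$ for all graphs. In 2026, Assem, Mahmoud, and Miraftab \cite{AMM} settled the problem with the bound $2k$, and showed moreover that every graph has a well-balanced orientation.

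In all of these results every edge may be directed freely. Here we allow an arbitrary set of edges to have prescribed directions. A \emph{mixed graph} $M=(V,E,A)$ has a set $E$ of undirected \emph{edges} and a set $A$ of directed \emph{arcs}; to orient $M$ is to direct its edges. For a non-empty proper subset $X$ of $V$, let $a(X)$ be the number of arcs entering $X$, and $d(X)$ the number of edges with exactly one end in $X$. We say that $M$ is \emph{$m$-arc-connected} if
\[
a(X)+d(X)\geq m \quad\text{for all such } X,
\]
and that $M$ has \emph{weighted connectivity at least $m$} if
\[
2a(X)+d(X)\geq m \quad\text{for all such } X.
\]
Both notions reduce to edge-connectivity when there are no arcs. The weights reflect the fact that an arc enters $X$ in every orientation, while an edge does so in half of them. The finite theorem reads as follows.

\begin{theorem}[see Frank \cite{Fr}]\label{finite}
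Every finite mixed graph of weighted connectivity at least $2k$ has a $k$-arc-connected orientation.
\end{theorem}

This is a standard consequence of the theorem of Edmonds and Giles on submodular flows \cite{EG}. It contains Nash-Williams' theorem, as well as the theorem of Jackson \cite{Ja} that finite $2k$-arc-connected mixed graphs have $k$-arc-connected orientations. Our main result is that, unlike the undirected theorem, Theorem \ref{finite} does not survive the passage to infinite graphs, and that the bound changes to exactly $3k-1$.

\begin{theorem}\label{weighted}
Let $k\geq 3$. Every mixed graph, finite or infinite, of weighted connectivity at least $3k-1$ has a $k$-arc-connected orientation. The number $3k-1$ cannot be replaced by $3k-2$, even for $1$-ended locally-finite mixed graphs.
\end{theorem}

For unweighted connectivity we come within one of Jackson's bound.

\begin{theorem}\label{unweighted}
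Let $k\geq 1$. Every $(2k+1)$-arc-connected mixed graph, finite or infinite, has a $k$-arc-connected orientation.
\end{theorem}

Theorem \ref{unweighted} strengthens Theorem \ref{assem}, and its case $A=\emptyset$ is the theorem of Assem and Richter. In that case \cite{AMM} is better by one; what is new here is that arcs are allowed. We know of no earlier bound, for $k\geq 2$, that guarantees a $k$-arc-connected orientation of an infinite mixed graph. We do not decide whether $2k$ suffices in Theorem \ref{unweighted}.

The earlier methods do not seem to adapt to arcs. The proofs in \cite{Th,As,AKP,AR} use lifting to immerse finite highly connected graphs, whereas Jo\'o \cite{Jo} has constructed highly arc-connected infinite digraphs in which two given vertices are not even joined by arc-disjoint paths in opposite directions. The proof in \cite{AMM} uses finite $2$-edge-connected subgraphs whose edges are free to be oriented, whereas the edges of a mixed graph may form a matching.

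Following Thomassen \cite{Th}, we direct finitely many edges at a time and use Zorn's Lemma for uncountable graphs. At each step we add $k$ paths between two given vertices, and we must show that the finite cuts can still be satisfied. The new tool for this is an interpolation. Near the edges already directed we use an orientation that satisfies all finite cuts. Far from them we direct the new paths and split every other edge equally between its two directions. A sufficiently slow transition between the two gives a fractional orientation that can be rounded. Sections 2 and 3 treat rounding and interpolation, and Section 4 carries out the step. Section 5 gives the lower bound, and Section 6 completes the proofs.

\section{Fractional orientations}

This section sets up the notation and proves the rounding lemma. Throughout, $k$ is a positive integer and $M=(V,E,A)$ is a mixed graph. Parallel edges and arcs are allowed, loops are not, and all paths are finite. We use Menger's theorem only for finitely many arc-disjoint paths, in which form it holds for all digraphs.

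A \emph{dart} is an arc, or one of the two directed versions of an edge. Paths in $M$ are directed paths of darts. A \emph{shore} is a non-empty proper subset $X$ of $V$, and its \emph{cut} $C(X)$ is the set of darts entering $X$. For $C=C(X)$ we also write $a(C)=a(X)$ and $d(C)=d(X)$, so that $|C|=a(C)+d(C)$. The \emph{edges of} a set of darts are the edges that have a dart in it. A cut is \emph{minimal} if it does not properly contain another cut. A shore $X$ \emph{splits} a set $U$ of vertices if both $X$ and $V\setminus X$ meet $U$.

The following is a directed version of a well-known fact; compare Thomassen and Woess \cite{TW}.

\begin{lemma}\label{few cuts}
Let $U$ be a finite set of vertices and $L$ a positive integer. Only finitely many minimal cuts of size at most $L$ have the form $C(X)$ with $X$ splitting $U$. In particular, each edge is an edge of only finitely many minimal cuts of size at most $L$.
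\end{lemma}

\begin{proof}
It is enough to fix vertices $u\neq v$ and consider shores $X$ with $u\notin X$ and $v\in X$. Call a set of darts a \emph{separator} if it meets every path from $u$ to $v$. Then $C(X)$ is a separator. Every separator $S$ contains a cut, namely that of the set of vertices which cannot be reached from $u$ without using $S$. So if $C(X)$ is a minimal cut, then it is an inclusion-minimal separator.

We show by induction on $L\geq 0$ that every digraph has only finitely many minimal separators of size at most $L$. If $L=0$, or if there is no path from $u$ to $v$, only the empty set can occur. Otherwise fix such a path. Every minimal separator $S$ contains one of its finitely many darts $f$, and $S\setminus\{f\}$ is a minimal separator in the digraph with $f$ deleted.
\end{proof}

A \emph{fractional orientation} is a function $x$ from the darts to $[0,1]$ which is $1$ on every arc and whose values on the two darts of each edge add up to $1$. We write $x(C)=\sum_{f\in C}x(f)$. An orientation is regarded both as a set of darts and as the $\{0,1\}$-valued fractional orientation indicating this set. By $h$ we denote the fractional orientation that gives the value $1/2$ to both darts of every edge. Thus $h(C)=a(C)+d(C)/2$.

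\begin{definition}
A fractional orientation $x$ is \emph{admissible} if $x(C)\geq k$ for every finite cut $C$. Given a finite set $U$ of vertices and an integer $r\geq 0$, it is \emph{$(U,r)$-admissible} if, in addition, $x(C(X))\geq k+r$ whenever $C(X)$ is finite and $X$ does not split $U$.
\end{definition}

Every finite cut contains a minimal one, so admissibility needs to be checked only on finite minimal cuts. An admissible orientation need not be $k$-arc-connected, since nothing is required of its infinite cuts.

Two subsets $X,Y$ of a finite set $V'$ \emph{cross} if $X\cap Y\neq\emptyset$ and $X\cup Y\neq V'$. A \emph{crossing family} is a family of subsets of $V'$ that contains the union and intersection of any two of its members that cross.

\begin{theorem}[Edmonds and Giles \cite{EG}]\label{edmonds giles}
Let $(V',R)$ be a finite digraph, and write $R^-(X)$ and $R^+(X)$ for the sets of its arcs entering and leaving $X$. Let $\mathcal F$ be a crossing family on $V'$, and let $b:\mathcal F\to\mathbb Z$ satisfy $b(X)+b(Y)\geq b(X\cap Y)+b(X\cup Y)$ whenever $X,Y\in\mathcal F$ cross. Then every vertex of the polytope
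\[
\bigl\{z\in[0,1]^R : z(R^-(X))-z(R^+(X))\leq b(X)\text{ for all }X\in\mathcal F\bigr\}
\]
is integral.
\end{theorem}

The translation of orientation problems into this form is due to Frank; see \cite{Fr}. We combine it with compactness.

\begin{lemma}\label{rounding}
Let $x$ be a $(U,r)$-admissible fractional orientation, and let $P$ be a finite set of darts with $\sum_{f\in P}(1-x(f))<1$. Then some $(U,r)$-admissible orientation contains $P$.
\end{lemma}

\begin{proof}
Put $p(X)=k$ if $X$ splits $U$, and $p(X)=k+r$ otherwise. We want an orientation $D\supseteq P$ with $|D\cap C(X)|\geq p(X)$ whenever $C(X)$ is finite. The orientations form a compact space $\{0,1\}^E$, and each requirement involves finitely many edges. Hence it suffices to treat a finite family $\mathcal X$ of shores with finite cuts.

Let $\mathcal F$ be the finite family of all shores that can be formed from $\mathcal X$ by unions and intersections. Their cuts are finite, because a dart entering $X\cap Y$ or $X\cup Y$ enters $X$ or $Y$. Let $R$ contain one dart from each edge of $P$ and from each edge of these cuts. Let $V'$ be a finite set containing $U$, the ends of the darts in $R$, and a vertex from each class of the partition of $V$ generated by $\mathcal X$. Intersecting with $V'$ identifies $\mathcal F$ with a crossing family on $V'$.

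For $z\in[0,1]^R$, let $x_z$ have value $1-z(f)$ on $f\in R$, value $z(f)$ on the reverse of $f$, and value $1$ on the arcs of $M$. For $X\in\mathcal F$,
\[
x_z(C(X))=a(X)+|R^-(X)|-z(R^-(X))+z(R^+(X)).
\]
So the inequalities $x_z(C(X))\geq p(X)$ are those of Theorem \ref{edmonds giles} with
\[
b(X)=a(X)+|R^-(X)|-p(X).
\]
This function is submodular, since in-degree functions are submodular and so is the indicator function of the sets that split $U$.

The given $x$ provides a point of the polytope at which the affine function $\sum_{f\in P}(1-x_z(f))$ is less than $1$. This function attains its minimum at a vertex, where its value is a non-negative integer and therefore $0$. This vertex directs the edges of $R$ as required, and the other edges may be directed arbitrarily.
\end{proof}

\section{Interpolation}

We now show how to pass from one fractional orientation to another within a finite part of the graph. Given fractional orientations $x_0,x_1$ and a function $\lambda:E\to[0,1]$, the \emph{$\lambda$-blend of $x_0$ and $x_1$} is the fractional orientation $x$ with
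\[
x(f)=(1-\lambda(e))\,x_0(f)+\lambda(e)\,x_1(f)
\]
for each dart $f$ of each edge $e$. If $\lambda$ is bounded away from $0$, the second term takes care of all large cuts. On small cuts we arrange that $\lambda$ is nearly constant.

\begin{lemma}\label{interpolation}
Let $F$ be a finite set of edges and let $0<\varepsilon<1$. There is a function $\lambda:E\to[\varepsilon,1]$, equal to $\varepsilon$ on $F$ and to $1$ on all but finitely many edges, with the following property. If $x$ is the $\lambda$-blend of an admissible fractional orientation $x_0$ and any fractional orientation $x_1$, then $x(C)\geq k$ for every finite minimal cut $C$ such that
\[
x_1(C)\geq k+\tfrac12\qquad\text{and}\qquad x_1(C)\geq \tfrac12(|C|-k).
\]
\end{lemma}

\begin{proof}
Choose an integer $L\geq k+2k/\varepsilon$. Form an auxiliary graph with vertex set $E$, in which two edges are adjacent if both are edges of some minimal cut of size at most $L$. By Lemma \ref{few cuts} this graph is locally-finite. Let $\operatorname{dist}(e,F)$, possibly infinite, be the distance from $e$ to $F$ in it, and put
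\[
\lambda(e)=\min\Bigl\{1,\ \varepsilon+\frac{\varepsilon}{2L}\operatorname{dist}(e,F)\Bigr\}.
\]
Then $\lambda=\varepsilon$ on $F$, and only finitely many edges have $\lambda(e)<1$.

Let $C$ be as in the statement. If $|C|>L$, then
\[
x(C)\geq\varepsilon\, x_1(C)\geq \tfrac{\varepsilon}{2}(L-k)\geq k.
\]
Suppose that $|C|\leq L$. If $C$ consists of arcs, then $x(C)=x_0(C)\geq k$. Otherwise let $\lambda_0$ be the value of $\lambda$ on one edge of $C$. Its values on the other edges of $C$ differ from $\lambda_0$ by at most $\varepsilon/(2L)$. Therefore
\[
x(C)\geq(1-\lambda_0)\,x_0(C)+\lambda_0\,x_1(C)-L\cdot\frac{\varepsilon}{2L}
\geq k+\frac{\lambda_0}{2}-\frac{\varepsilon}{2}\geq k. \qedhere
\]
\end{proof}

\section{Extending a finite partial orientation}

This section contains the technical lemma behind both positive results. Fix $r\in\{0,1\}$, and assume throughout the section that every finite cut $C$ of $M$ satisfies the following conditions.
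\begin{itemize}
\item[(C1)] $2a(C)+d(C)\geq 2k+2r$.
\item[(C2)] If $a(C)<k$, then $|C|\geq 2k$. If $a(C)<k-r$, then $|C|\geq 2k+1$.
\end{itemize}
The value $r=0$ will be used for Theorem \ref{unweighted}, and $r=1$ for Theorem \ref{weighted}.

Call a finite set of darts \emph{extendable} if it is contained in an admissible orientation. By (C1), $h$ is admissible, so the empty set is extendable by Lemma \ref{rounding}. We first show that an extendable set does not use up the surplus in (C1), except near a finite set of vertices.

\begin{lemma}\label{surplus}
If $P$ is extendable, then for some finite set $U$ of vertices there is a $(U,r)$-admissible orientation containing $P$.
\end{lemma}

\begin{proof}
For $r=0$ there is nothing to prove, so let $r=1$. Let $D_0$ be an admissible orientation containing $P$. Take $\lambda$ from Lemma \ref{interpolation}, with $F$ the set of edges of $P$ and $\varepsilon=1/(|P|+2)$, and let $x$ be the $\lambda$-blend of $D_0$ and $h$. Every finite cut satisfies $h(C)\geq k+1$ and $h(C)\geq|C|/2$, so $x$ is admissible.

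Let $U$ be the set of ends of the edges with $\lambda(e)<1$. If $C(X)$ is finite and $X$ does not split $U$, then $x(C(X))=h(C(X))\geq k+1$. Thus $x$ is $(U,1)$-admissible. Since $x\geq 1-\varepsilon$ on $P$ and $\varepsilon|P|<1$, Lemma \ref{rounding} applies.
\end{proof}

\begin{lemma}\label{extension}
Let $P$ be extendable, and let $s$ and $t$ be distinct vertices. Then there is a union $W$ of $k$ dart-disjoint paths from $s$ to $t$ such that $P\cup W$ is extendable.
\end{lemma}

\begin{proof}
By Lemma \ref{surplus}, there are a finite set $U$ and a $(U,1)$-admissible (if $r=1$) or admissible (if $r=0$) orientation $D\supseteq P$.

Let $M^+$ be obtained from $M$ by adding a new edge $e_0$ between $s$ and $t$. Write $g$ for its dart from $s$ to $t$, and $\bar g$ for the reverse dart. The cut $C^+(X)$ of a shore $X$ in $M^+$ consists of $C(X)$ and at most one of $g,\bar g$. The orientation $D^+=D\cup\{g\}$ of $M^+$ is admissible.

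Let $F$ consist of $e_0$, the edges of $P$, and the edges of all minimal cuts $C^+(X)$ of $M^+$ of size at most $3k$ for which $X$ splits $U\cup\{s,t\}$. By Lemma \ref{few cuts}, $F$ is finite. Apply Lemma \ref{interpolation} to $M^+$ and $F$ with
\[
\varepsilon=\frac1{2(|P|+k)},
\]
obtaining $\lambda$. Let $B$ consist of the edges with $\lambda(e)<1$, together with all edges of those minimal cuts of $M^+$ of size at most $2k$ that have such an edge. This set is finite too.

\medskip\noindent\emph{The paths.}
Consider the digraph formed by $D$ and both darts of every edge of $M$ outside $B$. It contains at least $k$ darts of every finite cut of $M$, because $D$ does. It contains infinitely many darts of every infinite cut, because $B$ is finite. By Menger's theorem it has $k$ dart-disjoint paths from $s$ to $t$.

Choose these paths so that their union $W$ is as small as possible. Then $W$ does not contain both darts of an edge: deleting them would leave an integral flow of value $k$, and hence $k$ such paths with a smaller union. Note that
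\begin{equation}\label{agree}
\text{every dart of $W$ that belongs to an edge in $B$ lies in $D$.}
\end{equation}

Let $y$ be the fractional orientation of $M^+$ that directs the edges of $W$ as in $W$ and gives the value $1/2$ to both darts of every other edge. Consider a finite cut $C=C^+(X)$. Let $w^-$ and $w^+$ be the numbers of darts of $W\setminus A$ that enter and leave $X$, so that
\[
y(C)=a(C)+\tfrac12 d(C)+\tfrac12(w^--w^+).
\]
The number of darts of $W$ entering $X$, minus the number leaving $X$, is $k(\mathbf 1_X(t)-\mathbf 1_X(s))$. At most $a(C)$ of the entering ones are arcs. Hence
\[
w^--w^+\geq k(\mathbf 1_X(t)-\mathbf 1_X(s))-a(C).
\]
Since $\bar g\in C$ exactly when $s\in X$ and $t\notin X$, we obtain
\begin{equation}\label{flow bound}
y(C)\geq\tfrac12(|C|-k)\ \text{ always},\qquad y(C)\geq\tfrac12|C|\ \text{ if }\bar g\notin C.
\end{equation}

\medskip\noindent\emph{The fractional orientation.}
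Let $x'$ be the $\lambda$-blend of $D^+$ and $y$. Let $x$ agree with $x'$, except that $x(g)=x(\bar g)=1/2$. As $x'(\bar g)=\varepsilon/2$, we have $x\geq x'$ on every dart other than $g$. By \eqref{agree}, $x=1$ on $W$.

We claim that $x$ is admissible in $M^+$. Let $C=C^+(X)$ be a finite minimal cut. If $g\in C$, then $C$ contains at least $k$ darts of $W$, and so $x(C)\geq k$. The same inequality is clear if $a(C)\geq k$. So assume that $g\notin C$ and $a(C)<k$. If $y(C)\geq k+1/2$, then $x(C)\geq x'(C)\geq k$ by \eqref{flow bound} and Lemma \ref{interpolation}. Since $2y(C)$ is an integer, we may now assume that $y(C)\leq k$. Two cases remain.

\begin{case} $\bar g\in C$.
\end{case}

Here $X$ splits $\{s,t\}$, and $|C|\leq 3k$ by \eqref{flow bound}. So all edges of $C$ lie in $F$. The set $C\setminus\{\bar g\}=C(X)$ contains at least $k$ darts of $D$, and $x\geq 1-\varepsilon$ on each of them. Hence
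\[
x(C)\geq k(1-\varepsilon)+\tfrac12\geq k.
\]

\begin{case} $\bar g\notin C$.
\end{case}

Here $C=C(X)$ is a cut of $M$, and $|C|\leq 2y(C)\leq 2k$ by \eqref{flow bound}. Condition (C2) now forces
\[
r=1,\qquad a(C)=k-1,\qquad |C|=2k,\qquad y(C)=k.
\]
If $\lambda$ is constant on the edges of $C$, then $x(C)$ is a convex combination of $|D\cap C|$ and $y(C)$, and so is at least $k$.

Suppose that $\lambda$ is not constant on these edges. Then one of them has $\lambda(e)<1$, so they all lie in $B$. They do not all lie in $F$, so $X$ does not split $U$. Therefore $|D\cap C|\geq k+1$, and at least two darts of $D\cap C$ are not arcs. By \eqref{agree}, their reverses are not in $W$. Thus $y$, and hence $x$, is at least $1/2$ on each of them. It follows that
\[
x(C)\geq (k-1)+\tfrac12+\tfrac12=k.
\]
This proves the claim.

\medskip\noindent\emph{Rounding.}
We have $x\geq 1-\varepsilon$ on $P$ and $x=1$ on $W$, so
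\[
\sum_{f\in P\cup W\cup\{g\}}(1-x(f))\leq\varepsilon|P|+\tfrac12<1.
\]
By Lemma \ref{rounding}, $M^+$ has an admissible orientation $D'$ containing $P\cup W\cup\{g\}$. Whenever $g$ enters a shore, at least $k$ darts of $W$ enter it as well. Hence $D'\setminus\{g\}$ is an admissible orientation of $M$, and it contains $P\cup W$.
\end{proof}

\begin{theorem}\label{countable}
If $M$ is countable and satisfies \textup{(C1)} and \textup{(C2)} for some $r\in\{0,1\}$, then $M$ has a $k$-arc-connected orientation.
\end{theorem}

\begin{proof}
List the ordered pairs of distinct vertices as $(s_1,t_1),(s_2,t_2),\ldots$. Starting from $P_0=\emptyset$, Lemma \ref{extension} gives extendable sets $P_0\subseteq P_1\subseteq\cdots$ such that $P_n$ contains $k$ dart-disjoint paths from $s_n$ to $t_n$. No $P_n$ contains both darts of an edge, so their union is contained in an orientation. Any such orientation is $k$-arc-connected.
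\end{proof}

\section{Mixed graphs with no $k$-arc-connected orientation}

In Theorem \ref{finite}, a shore entered by $j<k$ arcs is required to have $2k-2j$ edges in its cut. We show that in an infinite graph even $2k-1-j$ edges may be too few. The construction is recursive, in the spirit of the examples of Aharoni and Thomassen \cite{AT} and Jo\'o \cite{Jo}. At each level there are many short paths between two terminals, but none of them can be directed. A directed path must therefore use the next level, where the situation repeats.

\begin{theorem}\label{example}
Let $1\leq j<k$. There is a $1$-ended locally-finite mixed graph $M$ with no $k$-arc-connected orientation such that
\begin{itemize}
\item[(1)] every cut has at least $2k-1$ darts, and those with exactly $2k-1$ darts contain exactly $j$ arcs, and
\item[(2)] $M$ has weighted connectivity at least $2k-1+j$.
\end{itemize}
\end{theorem}

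\begin{proof}
Put $m=2(k-j)$. A \emph{lane} from $s$ to $t$ has further vertices $p_1,q_1,\ldots,p_{mj},q_{mj}$ and $c_1,\ldots,c_m$. It contains the path
\[
s\to p_1-q_1\to p_2-q_2\to\cdots\to p_{mj}-q_{mj}\to t,
\]
in which each $p_\ell q_\ell$ is an edge and all other steps are arcs. It also has one edge between every two of the vertices $c_i$. Its $m$ \emph{blocks} are the sets
\[
\{c_i\}\cup\{p_\ell:(i-1)j<\ell\leq ij\},\qquad i=1,\ldots,m.
\]

A \emph{cell} consists of two terminals $s,t$ and $3k$ lanes from $s$ to $t$ that are otherwise disjoint. The \emph{links} of the cell are the ordered pairs $(u,v)$ of distinct vertices in a common block, and the pairs $(s,q_\ell)$ for all vertices $q_\ell$ of all its lanes. Links are only labels; they are not arcs.

Start with one cell, with terminals $s_0,t_0$. For every link $(u,v)$ of every cell constructed, add a new cell with terminals $s',t'$, called a \emph{child} of the old cell. Join $u$ to $s'$ by $3k$ parallel arcs, and $t'$ to $v$ by $3k$ parallel arcs. Continue in this way for infinitely many generations, and list the resulting vertices as $v_1,v_2,\ldots$. Finally add vertices $z_1,z_2,\ldots$, put $z_0=s_0$, and for each $n\geq1$ add $3k$ parallel arcs from $v_n$ to $z_n$ and $3k$ from $z_n$ to $z_{n-1}$. This defines $M$.

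The underlying graph is locally-finite. After any finite set of vertices is deleted, all but finitely many vertices lie in the component containing a tail of $z_1z_2\cdots$. So it is $1$-ended.

\medskip\noindent\emph{The cuts.}
Let $X$ be a shore with $|C(X)|<3k$. If $X$ contains the head of a bundle of $3k$ parallel arcs, then it contains the tail. If it contains the terminal $t$ of a cell, then it contains the terminal $s$, because of the $3k$ lanes. Consequently, for each link $(u,v)$, if $v\in X$ then $u\in X$. It also follows that $s_0\notin X$, since otherwise $X=V$, and that $X$ contains some $v_n$.

Choose a cell of the earliest generation that meets $X$. Its terminal $s$ is not in $X$: either $s=s_0$, or $s$ receives $3k$ arcs from a vertex of the parent cell. Hence its terminal $t$ and all its vertices $q_\ell$ are outside $X$, and each of its blocks is contained in $X$ or disjoint from $X$. So some lane has exactly $i\geq1$ blocks in $X$. This lane contributes to $C(X)$ exactly $ij$ arcs, $ij$ darts of edges $p_\ell q_\ell$, and $i(m-i)$ darts of edges between the vertices $c_1,\ldots,c_m$. The total is
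\[
2ij+i(m-i)=i(2k-i).
\]
For $i=1$ this is $2k-1$. For $2\leq i\leq m\leq 2k-2$ it is at least $4k-4\geq 2k$. This proves (1). It also shows that every cut with fewer than $3k$ darts contains at least $j$ arcs. Since $2a(C)+d(C)=|C|+a(C)$, we get (2).

\medskip\noindent\emph{There is no orientation.}
Suppose that $D$ is a $k$-arc-connected orientation. For a block $K$, let $\widehat K$ be the union of $K$, the children attached to links within $K$, and all their descendants. The only darts entering $\widehat K$ are $j$ arcs of its lane and the darts into $K$ of the edges of that lane. So $D$ directs at least $k-j=m/2$ edges of the lane into $K$.

The $m$ blocks of a lane therefore receive at least $m^2/2$ edges in total. There are only $m(m-1)/2$ edges between the vertices $c_i$. Hence
\begin{equation}\label{blocked}
\text{in every lane, $D$ directs some edge $p_\ell q_\ell$ from $q_\ell$ to $p_\ell$.}
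\end{equation}

For a cell $Q$, let $M_Q$ be the subgraph induced by $Q$ and all its descendants. There is a path from $s_0$ to $t_0$ in $D$. It avoids $z_1,z_2,\ldots$, because the only arcs leaving this set go to $s_0$. We may therefore choose a cell $Q$, and a path of $D$ in $M_Q$ from the terminal $s$ of $Q$ to its terminal $t$, so that this path is as short as possible over all cells.

Let $Q'$ be a child of $Q$, with terminals $s',t'$. Within $M_Q$, the subgraph $M_{Q'}$ can be entered only at $s'$ and left only at $t'$. If our path met $M_{Q'}$, it would contain a shorter path from $s'$ to $t'$ in $M_{Q'}$, contrary to its choice. So the path stays in $Q$. It must then follow one lane from $s$ to $t$, which contradicts \eqref{blocked}.
\end{proof}

\section{New orientation results}

It remains to check (C1) and (C2) and to remove the countability assumption. For the latter we follow Thomassen \cite[Section 8]{Th}.

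\begin{proof}[Proof of Theorems \ref{weighted} and \ref{unweighted}]
Theorem \ref{example} with $j=k-1$ gives the second assertion of Theorem \ref{weighted}.

For the positive assertions, let $(\alpha,m)$ be $(1,2k+1)$, or $(2,3k-1)$ with $k\geq3$. Call a mixed graph \emph{rich} if $\alpha\, a(X)+d(X)\geq m$ for every shore $X$. We must show that every rich mixed graph has a $k$-arc-connected orientation.

In the first case, a rich mixed graph satisfies (C1) and (C2) with $r=0$. In the second case it satisfies them with $r=1$. Indeed $3k-1\geq 2k+2$ gives (C1), and $|C|\geq 3k-1-a(C)$ gives (C2). So Theorem \ref{countable} settles the countable case.

By Menger's theorem, a mixed graph is rich if and only if each vertex is joined to each other vertex by $m$ arc-disjoint paths in the digraph formed by its darts, with every arc taken $\alpha$ times. It follows that any two vertices of a rich mixed graph lie in a countable rich subgraph: starting from these two vertices, repeatedly add such a system of paths for every ordered pair of vertices obtained so far, and take the union. Richness is also preserved when a set of vertices is identified and the resulting loops are deleted.

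Now let $M$ be rich. Consider the non-empty subgraphs of $M$ equipped with a $k$-arc-connected orientation, ordered by extension; a single vertex is one of them. The union of a chain is again such an oriented subgraph, so by Zorn's Lemma there is a maximal one, $H$.

Suppose that $V(H)\neq V(M)$, and identify $V(H)$ to a vertex $z$. The resulting mixed graph has a countable rich subgraph $M'$ containing $z$ and another vertex. Give $M'$ a $k$-arc-connected orientation, and let $H'$ be obtained from $H$ by adding the vertices of $M'-z$ and the arcs and oriented edges of $M'$, with their original ends. A shore of $H'$ that splits $V(H)$ is entered by at least $k$ arcs of $H$. Every other shore of $H'$ corresponds to a shore of $M'$, and so is also entered by at least $k$ arcs. Thus $H'$ is $k$-arc-connected, contradicting the maximality of $H$.

Hence $H$ spans $M$, and directing the remaining edges arbitrarily gives a $k$-arc-connected orientation of $M$.
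\end{proof}

Two questions are left open. For $k=2$, the same proof with $(\alpha,m)=(2,6)$ and $r=0$ shows that weighted connectivity $6$ suffices, and Theorem \ref{example} shows that $4$ does not. We do not know whether $5$ does. We also do not know whether every infinite $2k$-arc-connected mixed graph has a $k$-arc-connected orientation. By Theorem \ref{example}(1), the condition $a(X)+d(X)\geq 2k$ in such a theorem could not be lowered by one for even a single value of $a(X)$ between $1$ and $k-1$.

\begin{thebibliography}{99}

\bibitem{AT} R.~Aharoni and C.~Thomassen, \emph{Infinite, highly connected digraphs with no two arc-disjoint spanning trees}, J. Graph Theory \textbf{13} (1989), 71--74.

\bibitem{As} A.~Assem, \emph{Towards Nash-Williams orientation conjecture for infinite graphs}, arXiv:2306.10631.

\bibitem{AKP} A.~Assem, M.~Koloschin, and M.~Pitz, \emph{The Nash-Williams orientation theorem for graphs with countably many ends}, arXiv:2310.03601.

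\bibitem{AMM} A.~Assem, M.~A.~Mahmoud, and B.~Miraftab, \emph{Nash-Williams' orientation theorems for infinite graphs}, arXiv:2611.33366.

\bibitem{AR} A.~Assem and R.~B.~Richter, \emph{Edge-disjoint linkage in infinite graphs}, arXiv:2504.00940.

\bibitem{AMP} L.~Aurichi, P.~Magalh\~aes J\'unior, and G.~E.~Pinto, \emph{On orientations preserving edge-connectivity in infinite graphs}, arXiv:2510.06449.

\bibitem{EG} J.~Edmonds and R.~Giles, \emph{A min-max relation for submodular functions on graphs}, Ann. Discrete Math. \textbf{1} (1977), 185--204.

\bibitem{Fr} A.~Frank, \emph{Orientations of graphs and submodular flows}, Congr. Numer. \textbf{113} (1996), 111--142.

\bibitem{Ja} B.~Jackson, \emph{Some remarks on arc-connectivity, vertex splitting, and orientation in graphs and digraphs}, J. Graph Theory \textbf{12} (1988), 429--436.

\bibitem{Jo} A.~Jo\'o, \emph{Highly connected infinite digraphs without edge-disjoint back and forth paths between a certain vertex pair}, J. Graph Theory \textbf{85} (2017), 51--55.

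\bibitem{NW} C.~St.~J.~A.~Nash-Williams, \emph{On orientations, connectivity and odd-vertex-pairings in finite graphs}, Canad. J. Math. \textbf{12} (1960), 555--567.

\bibitem{Th} C.~Thomassen, \emph{Orientations of infinite graphs with prescribed edge-connectivity}, Combinatorica \textbf{36} (2016), 601--621.

\bibitem{TW} C.~Thomassen and W.~Woess, \emph{Vertex-transitive graphs and accessibility}, J. Combin. Theory Ser. B \textbf{58} (1993), 248--268.

\end{thebibliography}

\end{document}
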